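\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Emp}{\mathrm{Emp}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Ls}{\mathrm{ls}}
\newcommand{\Dll}{\mathrm{dll}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\nx}{\mathrm{nx}}
\newcommand{\bk}{\mathrm{bk}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\To}{\rightsquigarrow}
\newcommand{\ad}[1]{\langle #1\rangle}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\Case}[1]{\smallskip\noindent\textbf{Case #1:}}

\title{The Decidability Boundary for Quantified Entailments\\ of Symbolic Heaps with Arrays and Lists}
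\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines where existential variables may occur in the array and list atoms of symbolic heaps if entailment is to remain decidable. The logic has arrays, singly-linked lists, doubly-linked lists and full Presburger arithmetic. We identify four obstructions, each consisting of at most three atoms with quantified ends. The first result is that entailments without these obstructions are decidable, and $\coNEXP$-complete when their pure parts are quantifier-free. It contains both decidability theorems of Kimura and Tatsuta, and also that of Brotherston, Gorogiannis and Kanovich. The second result is that every pattern of quantified arguments containing an obstruction is undecidable. Thus our condition is the weakest possible condition on such patterns. The key idea is that a symbolic heap without obstructions can be laid over any given heap in only exponentially many ways, however large that heap is.
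\end{abstract}

\section{Introduction}

Verifiers based on separation logic~\cite{Reynolds02} reduce the correctness of pointer programs to entailments between symbolic heaps. For low-level code these entailments involve arrays, linked lists and arithmetic on addresses. They also involve existential quantifiers, since a specification rarely names every pointer and every bound.

Kimura and Tatsuta~\cite{KT21} proved two decidability theorems in this setting. Their first system has arrays and existential quantifiers but no lists, and it requires that no array in the succedent have an existentially quantified size. Their second system has arrays and both kinds of lists but no existential quantifiers. They left open whether the condition on sizes can be removed, and noted that their technique for lists fails in the presence of quantifiers.

We study the union of the two systems and find exactly how far these restrictions can be relaxed. As in the first system of~\cite{KT21}, pure parts and points-to atoms are arbitrary. What matters is which ends of the arrays and lists in the succedent are \emph{loose}, that is, chosen by existential variables.

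Our first main theorem (Theorem~\ref{thm:dec}) gives decidability when no disjunct of the succedent contains one of four obstructions. For example, a disjunct may contain any number of arrays with quantified right ends, or any number of lists with quantified starting points. If the antecedent has no lists, then under the size condition of~\cite{KT21} the succedent may contain arbitrarily quantified lists. The theorem also gives the exact complexity for quantifier-free pure parts.

The idea is to count. We forget the pure part and the points-to atoms of a disjunct, and count the ways of placing its other atoms on a heap so that only a few cells are left over. A sunflower argument bounds this number independently of the heap. Hence the disjunct can inspect only boundedly many cells. Away from these cells we erase the contents of arrays and shorten lists. This produces a counter-model with a bounded description, which Presburger arithmetic can search for.

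Our second main theorem (Theorem~\ref{thm:undec}) is the converse. Every pattern of quantified arguments containing an obstruction gives a $\Pi^0_1$-complete problem, already with one disjunct and three points-to atoms. The pattern records every argument of every array and list atom, so no case is left between the two theorems.

As for related work, Brotherston, Gorogiannis and Kanovich~\cite{BGK17} decided list-free entailments in $\coNEXP$ when no existential variable occurs on the right of a points-to atom. Their class is incomparable with those of~\cite{KT21}, and ours contains all three. Brotherston and Kanovich~\cite{BK18} treated points-to atoms with pointer arithmetic. Antonopoulos et al.~\cite{AGHKO14} treated quantified lists without arithmetic. Su, Wu and Sighireanu~\cite{SWS24} combined memory blocks with heap lists for quantifier-free succedents. Shortening the lists of a counter-model goes back to the unroll collapse of Berdine, Calcagno and O'Hearn~\cite{BCO04}, which was extended in~\cite{KT21}. Reducing array entailments to Presburger arithmetic by ordering addresses comes from~\cite{BGK17,KT21}.

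Undecidability is known for richer logics: arithmetic with uninterpreted symbols~\cite{Halpern91,BMS06}, the $\exists^*\forall^*$ fragment of separation logic with arithmetic~\cite{RIS17}, and user-defined predicates with theory constraints~\cite{EP22}. Our reductions for the first two obstructions adapt the familiar idea of storing a computation and letting the succedent look for an error in it. The other two need a different encoding, in which the computation is the order in which a list visits its addresses.

Section~2 defines the logic. Section~3 defines the obstructions and states the main theorems. Section~4 proves the counting bound, and Section~5 derives small counter-models from it. Section~6 gives the decision procedure. Section~7 proves undecidability, and Section~8 concludes.

\section{Separation Logic with Arrays and Lists}

This section fixes the logic. Its atoms and their meaning are those of~\cite{KT21}.

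\subsection{Syntax}

Terms are sums of variables and natural numbers. A \emph{pure} formula $\Pi$ is a formula of Presburger arithmetic, with $=$ and $\le$ as primitives. Spatial formulas and \emph{symbolic heaps} are given by
\begin{align*}
\Sigma &::= \Emp \mid t\mapsto(t,t) \mid \Arr(t,t) \mid \Ls(t,t) \mid \Dll(t,t,t,t) \mid \Sigma*\Sigma,\\
\psi &::= \exists\vec y\,(\Pi\land\Sigma).
\end{align*}
Both $\Ls$ and $\Dll$ atoms are called \emph{lists}. An \emph{entailment} has the form $\varphi\vdash\psi_1,\dots,\psi_m$. We call $\varphi$ the antecedent and the $\psi_i$ the \emph{disjuncts}. The existential prefix of $\varphi$ can be dropped without affecting validity, so we assume it is empty. Bound variables are kept distinct from free ones.

The letter $n$ always denotes the length of the entailment, with constants in binary. It bounds the numbers of disjuncts, atoms and terms.

\subsection{Semantics}

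A \emph{store} $s$ maps variables to $\NN$. A \emph{heap} $h$ is a finite partial map from $\NN\setminus\{0\}$ to $\NN^2$. The elements of $\Dom(h)$ are its \emph{cells}, and we write $h(c)=(\nx(c),\bk(c))$.

The formula $\Emp$ holds in the empty heap, and $\Sigma_1*\Sigma_2$ holds if the heap splits into disjoint parts satisfying $\Sigma_1$ and $\Sigma_2$. The atom $t\mapsto(u,v)$ holds if $s(t)$ is the only cell and it contains $(s(u),s(v))$. The atom $\Arr(t,u)$ holds if $\Dom(h)$ is the nonempty interval $[s(t),s(u)]$.

A \emph{chain} is a nonempty sequence $c_1,\dots,c_k$ of distinct cells with $\nx(c_i)=c_{i+1}$ for $i<k$. It is \emph{double} if also $\bk(c_{i+1})=c_i$. Consider the equations
\begin{equation}\label{eq:ends}
c_1=s(t),\qquad \nx(c_k)=s(u),\qquad c_k=s(v),\qquad \bk(c_1)=s(w).
\end{equation}
The atom $\Ls(t,u)$ holds if the heap is empty and $s(t)=s(u)$, or if its cells form a chain satisfying the first two equations. The atom $\Dll(t,u,v,w)$ holds if the heap is empty, $s(t)=s(u)$ and $s(v)=s(w)$, or if its cells form a double chain satisfying all four. These are the inductive definitions of~\cite{KT21} unfolded. In particular, lists may be cyclic.

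A \emph{match} of $\psi$ in $(s,h)$ consists of values for its bound variables that satisfy its pure part, and a partition of $\Dom(h)$ into \emph{pieces}, one for each atom, on which the atoms hold. We write $s,h\models\psi$ if there is a match. The piece of a list is ordered as a chain, and that of an array by address. A \emph{counter-model} of an entailment satisfies its antecedent and none of its disjuncts. The entailment is \emph{valid} if it has no counter-model.

\section{Loose Ends and Obstructions}

This section introduces our condition and states the two main theorems.

\subsection{Admissible Entailments}

A term is \emph{fixed} if it contains no bound variable.

\begin{defi}
An atom $\Arr(t,u)$ is \emph{elastic} if a bound variable remains in $u-t$ after cancellation. Its left end is then \emph{loose} if $t$ is not fixed, and its right end is loose if $u$ is not fixed. An array that is not elastic either has both arguments fixed or has neither fixed. In the latter case it is \emph{sliding}.

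The \emph{front} of $\Ls(t,u)$ is loose if $t$ is not fixed, and its \emph{rear} is loose if $u$ is not fixed. The front of $\Dll(t,u,v,w)$ is loose if neither $t$ nor $w$ is fixed, and its rear is loose if neither $u$ nor $v$ is fixed. An end that is not loose is \emph{anchored}. A list is \emph{elastic} if it has a loose end.
\end{defi}

\begin{defi}
The following are the \emph{obstructions} in a disjunct. Each is \emph{active} if the antecedent contains the atoms shown on the right.
\begin{center}
\begin{tabular}{lp{8.6cm}l}
\hline
 & The disjunct contains & Active with\\
\hline
(O1) & two different elastic arrays, one with a loose left end and the other with a loose right end & an array\\
(O2) & a loose front and a loose rear, in the same list or in different lists & a list\\
(O3) & an elastic array and an elastic list & an array or a list\\
(O4) & a sliding array and two elastic lists & an array and a list\\
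\hline
\end{tabular}
\end{center}
A disjunct is \emph{blind} if it has no elastic list and each of its points-to atoms has at least one fixed argument. An entailment is \emph{admissible} if each disjunct is blind or has no active obstruction.
\end{defi}

\begin{exa}
The following disjuncts have no obstruction, whatever $\Pi$ is. Hence they may be used together under any antecedent.
\begin{align*}
&\exists y y' a b\,(\Pi\land \Arr(x,y)*y+1\mapsto(a,b)*\Arr(x',y')*\Ls(z,0)),\\
&\exists y y' a b c\,(\Pi\land a\mapsto(y,b)*\Ls(y,0)*\Dll(y',0,c,a)*\Arr(x,x')),\\
&\exists y y' a b\,(\Pi\land \Ls(x,y)*y\mapsto(a,b)*\Arr(y',y'+z)).
\end{align*}
None of them is covered by~\cite{KT21} or~\cite{BGK17}.
\end{exa}

\subsection{Main Theorems}

\begin{thm}[Decidability]\label{thm:dec}
From an admissible entailment one can compute a Presburger formula that holds in exactly those stores $s$ for which some $(s,h)$ is a counter-model. Hence validity of admissible entailments is decidable. For quantifier-free pure parts it is $\coNEXP$-complete.
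\end{thm}

The \emph{pattern} of a disjunct is the multiset of its array and list atoms, where we record of each atom only its predicate, which arguments are fixed, and whether it is a sliding array. The pattern determines the obstructions. A \emph{kind} of antecedent specifies whether arrays are allowed and whether lists are allowed.

\begin{thm}[Undecidability]\label{thm:undec}
Fix a kind of antecedent and a pattern with an obstruction that is active for this kind. Validity of entailments $\varphi\vdash\psi$, with $\varphi$ of this kind and $\psi$ of exactly this pattern, is $\Pi^0_1$-complete. This holds even if the pure parts are quantifier-free, $\psi$ has at most three points-to atoms, and $\varphi$ contains $\Dll$ only when $\psi$ does.
\end{thm}

\begin{cor}
Let a class of entailments be specified by a kind of antecedent and a set of patterns allowed for disjuncts, with no restriction on pure parts or points-to atoms. Some algorithm decides validity on this class if and only if no allowed pattern has an active obstruction. The same holds in the logic without $\Dll$.
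\end{cor}

\subsection{Comparison with Earlier Conditions}

The entailments in both theorems of~\cite{KT21} have no elastic atoms, so they have no obstructions. The succedents of~\cite{BGK17} are blind. We use two fields per cell because of $\Dll$. For list-free entailments, the proof of Theorem~\ref{thm:dec} works unchanged for any fixed positive number of fields. Thus it covers these three results. Obstruction (O1) shows that the size condition of~\cite{KT21} cannot simply be dropped.

\section{Counting Layouts}

This section bounds the number of cells that a disjunct can inspect. We fix $(s,h)$ and a disjunct $\psi$.

\begin{defi}
A \emph{layout} of $\psi$ assigns pairwise disjoint pieces of $\Dom(h)$ to the arrays and lists of $\psi$, leaving at most $2n+2$ cells over, as follows.
\begin{enumerate}
\item The piece of $\Arr(t,u)$ is a nonempty interval. It begins at $s(t)$ if $t$ is fixed, and ends at $s(u)$ if $u$ is fixed. If the array is sliding, its size is $s(u-t)+1$.
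\item The piece of a list is empty or is a chain, double in the case of $\Dll$. A chain must satisfy those equations of~\eqref{eq:ends} that belong to fixed arguments of the atom.
\end{enumerate}
A cell is \emph{exposed} for $\psi$ if some layout of $\psi$ leaves it over.
\end{defi}

A match gives a layout that leaves over exactly the cells of the points-to atoms.

\begin{prop}[Few Layouts]\label{prop:layouts}
If $\psi$ has no obstruction, then it has at most $2^{O(n^2)}$ layouts, and hence at most $2^{O(n^2)}$ exposed cells. The bound does not depend on $(s,h)$.
\end{prop}

The key idea is that a large family of layouts contains a large subfamily in which each end of each piece either stays put or never repeats. The absence of obstructions then provides a cell that has to be such a non-repeating end too often. We use two combinatorial lemmas. The first is the sunflower lemma of Erd\H{o}s and Rado~\cite{ER60} for tuples.

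\begin{lem}\label{lem:sunflower}
Every set of more than $d!\,k^d$ tuples of length $d$ contains $k+1$ tuples that, in each coordinate, are either all equal or pairwise different.
\end{lem}
\begin{proof}
We use induction on $d$, the case $d=0$ being vacuous. Take a maximal subset whose tuples differ pairwise in all coordinates. If it has more than $k$ elements we are done. Otherwise each tuple agrees in some coordinate with one of at most $k$ tuples. So more than $(d-1)!\,k^{d-1}$ tuples share a value in one coordinate, and we apply the induction hypothesis to their other coordinates.
\end{proof}

\begin{lem}\label{lem:tree}
Let $P_1,\dots,P_k$ be paths from the root of a rooted tree, and let $A_i$ be a set of at most $a$ elements disjoint from $P_i$. Then for some $i$, at least $k/2^a$ of the paths are disjoint from $A_i$.
\end{lem}
\begin{proof}
We may assume that the tree is the union of the paths. Walk from the root to a leaf, always choosing a child that lies on the largest number of paths. This walk is some $P_i$. At most $a$ of the subtrees hanging off $P_i$ meet $A_i$. Go through these subtrees from the root downwards, and discard the paths that enter them. When we treat a subtree attached at a node $z$, all paths through the chosen child of $z$ are still present, and they are at least as many as those being discarded. So each step keeps at least half of the paths.
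\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layouts}]
The \emph{type} of a layout records which lists have empty pieces, the left-to-right order of the array pieces, and the number of cells left over. There are at most $2^n\,n!\,(2n+3)$ types. Regard the cells left over as one-cell pieces, numbered in increasing order. Layouts of one type then have the same \emph{slots} for nonempty pieces, and there are at most $N=3n+2$ slots. A layout of this type is determined by the first and last cells of its pieces.

Put $k_0=4^N(4N^2+1)$. Suppose there are $k>k_0$ distinct layouts of one type, called \emph{members}, in which each first cell and each last cell is either \emph{constant} or \emph{varying}, that is, pairwise different. We derive a contradiction. By Lemma~\ref{lem:sunflower}, each type then has at most $(2N)!\,k_0^{2N}=2^{O(n^2)}$ layouts.

A slot is \emph{moving} if its first or last cell varies. The other slots have the same piece in all members. So the union $U$ of the moving pieces is the same nonempty set in all members. A moving slot is \emph{thin} if no cell lies in its piece in more than two members. Moving slots of cells left over are thin, and both their ends vary. We need two observations.

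(A) \emph{Consider a moving list with an anchored rear. If its last cell varies then it is thin. Moreover its first cell always varies. The same holds with front and rear, and first and last, exchanged.}

If the argument $v$ is fixed, the last cell is constant. Otherwise $u$ is fixed. For any cell $c$, the sequence $c,\nx(c),\nx(\nx(c)),\dots$ contains at most two distinct cells whose $\nx$ is $s(u)$. So a piece containing $c$ has at most two possible last cells, which proves the first claim. If the first cell were constant, the last cell would vary, and a thin slot would contain its first cell in all $k>2$ members. This proves the second claim. For the front, either $t$ is fixed, or the atom is a $\Dll$ with $w$ fixed and we argue with $\bk$.

Say that a member \emph{catches} a cell $c$ if, in this member, $c$ lies in a thin piece or is a varying first or last cell of a piece. Each slot is responsible for at most two members, which gives the second observation.

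(B) \emph{Each cell is caught by at most $2N$ members.}

\Case{1} every moving list is thin.

A moving array with a constant right end is elastic with a loose left end, and symmetrically. Since (O1) is absent, either all moving arrays have varying right ends, or all have varying left ends. Accordingly $\max U$ or $\min U$ is caught by every member. This contradicts (B).

\smallskip
In the remaining cases there is a moving list $\alpha$ that is not thin. By (A) it is elastic. Since (O3) is absent, all moving arrays are sliding. Since (O2) is absent, either all rears or all fronts are anchored. By (A), the cell at the anchored end of $\alpha$ is constant.

\Case{2} no array is moving, and all rears are anchored.

By (A), every moving slot has a varying first cell. A cell of $U$ with no $\nx$-predecessor in $U$ would be a first cell in every member, contrary to (B). So $\nx$ permutes the finite set $U$. Let $c$ be the constant last cell of $\alpha$. Then $\nx(c)$ is a first cell in every member, again contrary to (B).

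\Case{3} no array is moving, and all fronts are anchored.

Now every moving slot has a varying last cell. A cell $c\in U$ with $\nx(c)\notin U$ would be a last cell in every member. If two cells of $U$ had the same $\nx$, then in every member one of them would be a last cell, giving $k\le4N$. So $\nx$ permutes $U$. The predecessor of the constant first cell of $\alpha$ is then a last cell in every member, contrary to (B).

\Case{4} some array is moving.

Since (O4) is absent, $\alpha$ is the only elastic list. So every moving slot other than $\alpha$ and the arrays is thin. Let $P_i$ be the piece of $\alpha$ in member $i$. Let $A_i$ be the set of first and last cells of the moving arrays in member $i$. Then $|A_i|\le 2N$ and $A_i\cap P_i=\emptyset$.

For $j\ne i$, some cell of $A_i$ lies in no moving array of member $j$. To see this, recall that these arrays have the same sizes and order in both members. If one of them lies further right in $j$ than in $i$, take the leftmost such array, and its first cell $c$ in $i$. In member $j$, the earlier moving arrays end before $c$ and the others begin after $c$. If there is no such array, take the last cell in $i$ of the rightmost moving array.

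This cell belongs to $U$, so in member $j$ it lies in $P_j$ or in a thin piece. By (B), for each $i$ at most $4N^2+1$ indices $j$ satisfy $P_j\cap A_i=\emptyset$.

On the other hand, the $P_j$ are paths from the root of a tree. If the first cell of $\alpha$ is constant, they are nested. If its last cell is constant, take this cell as root and $\nx$ as the parent map. Lemma~\ref{lem:tree} gives $k/2^{2N}\le4N^2+1$, which contradicts $k>k_0$.
\end{proof}

\section{Small Counter-Models}

This section shows that a counter-model can be chosen with few informative cells. Fix an admissible entailment with antecedent $\varphi$, and a counter-model $(s,h_0)$. The store $s$ will not change.

A number is \emph{named} if it is the value of a fixed argument of a spatial atom of the entailment. At most $n$ numbers are named. Choose an unnamed $\gamma\notin\Dom(h_0)$. A \emph{candidate} is a heap $h$ with $s,h\models\varphi$ and $\gamma\notin\Dom(h)$. A cell is \emph{blank} if it contains $(\gamma,\gamma)$. The \emph{weight} of $h$ is the number of its non-blank cells. In a match of $\varphi$ in a candidate, blank cells occur only in arrays, since the first field of any other cell is named or is a cell.

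\begin{prop}[Small Counter-Model]\label{prop:small}
There is a number $K=2^{O(n^3)}$, computable from $n$, such that some candidate of weight at most $K$ is a counter-model.
\end{prop}

If $\varphi$ has neither arrays nor lists, every candidate has weight at most $n$. We exclude this case from now on. Call a disjunct \emph{inert} if it is blind, or if it has no elastic list and $\varphi$ has no array.

\subsection{Reducing the Weight}

We give two operations on candidates. Each can make a disjunct true only when it is applied at an exposed cell.

\begin{lem}[Blanking]\label{lem:blank}
Let $h$ be a candidate, and let $c$ be an unnamed non-blank cell in an array piece of a match of $\varphi$. There is a candidate $h'$ of smaller weight with the following property. If a disjunct $\psi$ holds in $h'$ but not in $h$, then $\psi$ is not inert and $c$ is exposed for $\psi$ in $h$.
\end{lem}
\begin{proof}
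Obtain $h'$ by making $c$ blank, and take a match of $\psi$ in $h'$. If $c$ were in an array piece, this would also be a match in $h$.

If $c$ is the cell of a points-to atom, the arguments of this atom have the unnamed values $c,\gamma,\gamma$, so none of them is fixed. The array and list pieces form a layout in $h$ that leaves $c$ over.

If $c$ is in a list piece, it is the last cell, because $\gamma$ is not a cell. The rear of this list is loose, because $c$ and $\gamma$ are unnamed. Removing $c$ from the piece gives a layout in $h$ that leaves $c$ over.

In both cases $\psi$ is not blind. Since $\varphi$ has an array, $\psi$ is not inert.
\end{proof}

\begin{lem}[Shortening]\label{lem:short}
Let $h$ be a candidate, and let $a,c_1,\dots,c_{n+2},b$ be consecutive cells in a list piece of a match of $\varphi$, with $a$ and $b$ unnamed. There is a candidate $h'$ of smaller weight with the following property. If a disjunct $\psi$ holds in $h'$ but not in $h$, then $\psi$ is not inert and $c_{n+2}$ is exposed for $\psi$ in $h$.
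\end{lem}
\begin{proof}
Choose $d_1,\dots,d_{n+1}$ that differ pairwise by at least $2$, and exceed by at least $2$ all named numbers, $\gamma$, and all cells and contents of $h$. Delete the cells $c_i$, and link $a,d_1,\dots,d_{n+1},b$ by $\nx$. If the list of $\varphi$ is a $\Dll$, link them by $\bk$ as well. Otherwise put $\bk(d_i)=\gamma$ and leave $b$ unchanged. The result $h'$ is a candidate of smaller weight. Among the old cells, only $\nx(a)$ and possibly $\bk(b)$ have changed. Take a match of $\psi$ in $h'$.

Suppose a list piece contains $a,d_1,\dots,d_{n+1},b$ consecutively. It can be the piece of a $\Dll$ only if the list of $\varphi$ is a $\Dll$, since $\gamma\neq a$. Putting the $c_i$ back in place of the $d_i$ therefore gives a match in $h$ with the same values of the bound variables. This contradicts the assumption.

Hence in each list piece the cells $d_i$ form only an initial part, a final part, or both. If a piece begins at $d_i$, its front is loose, because $d_i$ and $\bk(d_i)$ are unnamed. If it ends at $d_i$, its rear is loose, because $d_i$ and $\nx(d_i)$ are unnamed.

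No $d_i$ is adjacent to another cell, so an array piece containing $d_i$ equals $\{d_i\}$. The arrays and points-to atoms of $\psi$ thus cover at most $n$ of the $d_i$. Some list piece contains one of them, so $\psi$ has an elastic list and is not inert.

Now delete the $d_i$ from all list pieces, and replace each array piece $\{d_i\}$ by $\{c_i\}$. Such an array has no fixed argument, since $d_i$ is unnamed. The changed fields do no harm. The cell $a$ can occur in a remaining chain only as its last cell, and then the argument $u$ is not fixed. If $\bk(b)$ was changed, then $b$ can occur in the remaining chain of a $\Dll$ only as its first cell, and then $w$ is not fixed. So the new pieces satisfy the conditions for a layout in $h$. The cells left over are cells of points-to atoms and some of the $c_i$, including $c_{n+2}$. There are at most $2n+2$ of them.
\end{proof}

\subsection{Disjuncts with Inactive Obstructions}

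Proposition~\ref{prop:layouts} does not apply to a disjunct with an inactive obstruction. Such a disjunct may expose many cells, but then it can hold only in heaps of large weight.

\begin{lem}\label{lem:budget}
There is a number $E=2^{O(n^2)}$, computable from $n$, with the following property. Each non-inert disjunct $\psi$ has a \emph{budget} $\beta\in\NN$, depending only on $s$, such that for every candidate $h$:
\begin{enumerate}
\item at most $E(\beta+1)$ cells are exposed for $\psi$ in $h$;
\item if $s,h\models\psi$, then $h$ has weight at least $\beta-n$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\psi$ has no obstruction, take $\beta=0$ and use Proposition~\ref{prop:layouts}. Otherwise admissibility leaves two cases. In both, $\psi$ has no elastic array, so $s$ determines the sizes of its arrays. We may assume that $\psi$ has a layout in some candidate, since otherwise $\beta=0$ works.

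\Case{1} $\varphi$ has no list.

Here (O1) and (O3) are absent, so $\psi$ has (O2) or (O4). It therefore has an elastic list and no elastic array. All candidates have the same domain. Let $\beta$ be the size of this domain minus the total size of the arrays of $\psi$. In every layout exactly $\beta$ cells lie outside the array pieces. If $c$ is left over, the number of cells below $c$ is the total size of a subset of the arrays plus a number less than $\beta$. So at most $2^n\beta$ cells are exposed. In a match, each piece of a list or points-to atom has at most one blank cell, which gives (2).

\Case{2} $\varphi$ has no array.

Here (O2) and (O3) are absent. Since $\psi$ is not inert, it has an elastic list and thus no elastic array. Let $\beta$ be the total size of its arrays. A candidate has no blank cells, which gives (2). In every layout at most $M=\beta+2n+2$ cells lie outside the list pieces.

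Cut the pieces of a match of $\varphi$ just before each named cell. This divides $\Dom(h)$ into at most $n$ chains, which we call \emph{stretches}. In each stretch exactly the first cell is named. An unnamed cell has exactly one $\nx$-predecessor, namely the previous cell of its stretch. We bound the exposed cells in one stretch.

Suppose all rears are anchored. Then a list piece cannot end at an unnamed cell whose $\nx$ is unnamed. So if it contains an unnamed cell of the stretch, it contains the rest of the stretch. Hence only the first $M+1$ cells can be exposed.

Suppose all fronts are anchored. Let $c$ be the first exposed cell of the stretch, and take a layout that leaves $c$ over. From $c$ onwards, the stretch consists of at most $M$ cells outside list pieces, and at most $n$ runs that are initial parts of list pieces. These pieces begin at unnamed cells, so they belong to $\Dll$ atoms with $w$ fixed. Thus every cell of a run except its first is unnamed and has an unnamed $\bk$. No list piece of any layout can begin at such a cell. So if some layout leaves a cell of the run over, the later cells of the run also lie outside its list pieces. Only the last $M$ cells of each run can therefore be exposed.

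In either case at most $n(n+1)M$ cells are exposed in all.
\end{proof}

\subsection{Proof of the Small Counter-Model Property}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Define
\[
W(B)=(n+1)\bigl(nE(B+1)+3n+3\bigr),\qquad B_0=0,\qquad B_{j+1}=W(B_j)+n,
\]
and put $K=W(B_n)=2^{O(n^3)}$. There are at most $n$ budgets, so for some $j\le n$ none lies in the interval $(B_j,B_{j+1}]$. Call a disjunct \emph{retained} if it is inert or has budget at most $B_j$.

Among the candidates that falsify all retained disjuncts, take $h$ of least weight. Such candidates exist, since $h_0$ is one. Let $X$ be the set of cells exposed in $h$ for non-inert retained disjuncts. By Lemma~\ref{lem:budget}, $|X|\le nE(B_j+1)$.

Fix a match of $\varphi$ in $h$. By minimality and Lemma~\ref{lem:blank}, each non-blank array cell is named or lies in $X$. By minimality and Lemma~\ref{lem:short}, for any consecutive cells $a,c_1,\dots,c_{n+2},b$ of a list piece, either $a$ is named, or $b$ is named, or $c_{n+2}\in X$. So a list piece has at most $(n+3)+2n+|X|$ cells. The weight of $h$ is thus at most
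\[
n+(n+|X|)+n(|X|+3n+3)\le W(B_j)\le K.
\]
Every other disjunct has budget greater than $W(B_j)+n$, so it fails in $h$ by Lemma~\ref{lem:budget}~(2). Hence $(s,h)$ is a counter-model.
\end{proof}

\begin{rem}
No polynomial bound is possible. Take the antecedent $\Arr(1,2^m)$ and the disjunct
\[
\exists a b c\,\vec y\,\bigl(b\ne a\land a\mapsto(b,c)*\Arr(y_0,y_0+\ell_0)*\dots*\Arr(y_{m-1},y_{m-1}+\ell_{m-1})\bigr),
\]
where $\ell_i$ is the constant $2^i-1$. By binary expansion, the arrays can be placed around any cell $a$. So the counter-models are the heaps in which each of the $2^m$ cells has its own address in its first field.
\end{rem}

\section{Decision Procedure}

This section expresses the existence of a small counter-model in Presburger arithmetic and proves Theorem~\ref{thm:dec}.

\subsection{Translation into Presburger Arithmetic}

For $k\le K$, take new variables $z_0$ and $z_i,a_i,b_i$ for $1\le i\le k$. Given their values and a store, let $D$ be the union of $\{z_1,\dots,z_k\}$ and the intervals $[t,u]$ of the atoms $\Arr(t,u)$ of $\varphi$. The values are \emph{proper} if $z_1,\dots,z_k$ are distinct and $0,z_0\notin D$. Proper values \emph{describe} the heap with domain $D$ that contains $(a_i,b_i)$ at $z_i$ for $i\ge1$, and $(z_0,z_0)$ elsewhere. Every candidate of weight at most $K$ is described in this way, with $z_0=\gamma$.

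Let $T$ consist of the terms $0$, $z_0$, $z_i$, $z_i+1$, $a_i$, $b_i$, and the terms $t$ and $u+1$ for each $\Arr(t,u)$ in $\varphi$. A \emph{diagram} $\Delta$ is a conjunction of equations and strict inequalities that arranges $T$ in a total preorder. A \emph{gap} is a half-open interval between two consecutive distinct values of $T$.

The diagram determines whether the values are proper. If they are, it determines the $\nx$ and $\bk$ links among the $z_i$, and the gaps that make up $D$. Each such gap is a single cell $z_i$ or consists of cells containing $(z_0,z_0)$.

\begin{lem}\label{lem:translate}
Let $\Delta$ be a proper diagram, and let $\chi$ be $\varphi$ or a disjunct, with pure part $\Pi$. In time $2^{n^{O(1)}}$ one can compute a formula $[\chi]_\Delta$ that, under $\Delta$, is true exactly when $\chi$ holds in the described heap. It is a disjunction of formulas $\exists\vec y\,(\Pi\land\xi)$ in which $\xi$ is quantifier-free and has size $n^{O(1)}$.
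\end{lem}
\begin{proof}
Rewrite each list once by
\begin{align*}
\Ls(t,u)&\iff(t=u\land\Emp)\lor\exists yy'\,(\Ls(t,y)*y\mapsto(u,y')),\\
\Dll(t,u,v,w)&\iff(t=u\land v=w\land\Emp)\lor\exists y\,(\Dll(t,v,y,w)*v\mapsto(u,y)).
\end{align*}
This gives at most $2^n$ symbolic heaps, each with at most $n$ lists and at most $n$ other atoms. In a match of one of them, every cell of a list piece has its $\nx$ in $D$. Such a cell is therefore one of the $z_i$.

Enumerate the ways of giving the lists pairwise disjoint pieces, each empty or a chain of cells $z_i$, double for $\Dll$. A chain is determined by its ends, so there are at most $(K^2+1)^n$ ways, and $\Delta$ tells us which are possible. For each way, write down the equations that the semantics imposes on the arguments of the lists.

The other atoms must partition the rest of $D$. From $\Delta$ we compute the maximal intervals of this set, with end points in $T$. If there are more than $n$ intervals, we discard this way. Otherwise we state that the address intervals of the other atoms are nonempty and pairwise disjoint, that each lies within one of the maximal intervals, and that the total sizes agree.

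Finally, enumerate the choices of a gap of $D$ for each points-to atom. State that its address lies in that gap and that its fields are the contents of that gap. There are $(K+n)^{O(n)}$ choices. Each resulting conjunction has polynomial size.
\end{proof}

\subsection{Decidability Proof}

For the complexity bounds we use three published results.
\begin{enumerate}
\item An existential Presburger formula can be converted in exponential time into an equivalent quantifier-free formula with congruences~\cite[Corollary~3.2]{HKMMZ24}.
\item Satisfiability of existential Presburger formulas is in $\mathsf{NP}$~\cite{BT76,GS78}. Congruences and their negations may be allowed, since they have short existential definitions.
\item Truth of $\forall^*\exists^*$ Presburger sentences is $\coNEXP$-complete~\cite{Graedel89,Haase14}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Consider the formula
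\[
\bigvee_{k\le K}\ \bigvee_{\Delta\text{ proper}}\exists\vec z\,\vec a\,\vec b\,\Bigl(\Delta\land[\varphi]_\Delta\land\bigwedge_{i}\neg[\psi_i]_\Delta\Bigr).
\]
If it holds in $s$, then the described heap is a counter-model by Lemma~\ref{lem:translate}. The converse follows from Proposition~\ref{prop:small}. So validity is decidable.

Suppose the pure parts are quantifier-free. To verify invalidity, guess $k$ and $\Delta$, which takes exponential time. The formulas $[\varphi]_\Delta$ and $[\psi_i]_\Delta$ consist of exponentially many existential formulas, each of polynomial size. Apply (1) to each of these separately. The result is an existential formula of exponential size, and by (2) its satisfiability can be verified in nondeterministic exponential time.

Hardness follows from (3), as for pointer arithmetic in~\cite{BK18}: the sentence $\forall\vec x\exists\vec y\,\xi$ is true if and only if $\Emp\vdash\exists\vec y\,(\xi\land\Emp)$ is valid.
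\end{proof}

\begin{rem}
Sections~4 and~5 never look inside the pure parts. Decidability therefore holds over any expansion of $(\NN,+,\le)$ with a decidable first-order theory, such as B\"uchi arithmetic.
\end{rem}

\section{Undecidability in the Presence of Obstructions}

This section proves Theorem~\ref{thm:undec}. For each obstruction we map a two-counter machine to an entailment that is invalid exactly when the machine halts.

\subsection{Encoding of Counter Machines}

Halting of two-counter machines started with empty counters is $\Sigma^0_1$-complete~\cite{Minsky67}. We use the prime encoding of Minsky and Conway~\cite{Conway72}.

\begin{lem}\label{lem:orbit}
From a two-counter machine one can compute a function $g:\NN\to\NN$ and a set $H\subseteq\NN$, both defined by Boolean combinations of linear equations and congruences, with the following properties. We have $g(p)\ge4p$ and $1\notin H$, and the machine halts if and only if the orbit $O=\{1,g(1),g(g(1)),\dots\}$ meets $H$.
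\end{lem}
\begin{proof}
Give the states $q$ distinct primes $\pi_q>5$. A configuration $(q,a,b)$ is coded by any number $\pi_q2^a3^b5^j$. A step multiplies the code by a positive rational that depends only on the residue of the code modulo $6\prod_q\pi_q$. Multiply these rationals by a power of $5$ so that all are at least $4$. For the residue $1$ use the prime of the initial state as multiplier, and for all remaining residues use $5$. This defines $g$. Let $H$ be the set of multiples of the prime of the halting state.
\end{proof}

\subsection{Obstructions (O1) and (O2)}

\begin{lem}\label{lem:O1}
The following entailment is invalid if and only if $O$ meets $H$:
\[
4\le x\land\Arr(1,x)\vdash\exists i a a' b b'\,\bigl(\Bad\land\Arr(1,i)*i+1\mapsto(a,a')*i+2\mapsto(b,b')*\Arr(i+3,x)\bigr),
\]
where $\Bad$ is $(i=1\land a\ne1)\lor b\ne g(a)\lor(i+3=x\land b\notin H)$.
\end{lem}
\begin{proof}
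The spatial part of the succedent matches once for each $1\le i\le x-3$. So the counter-models are the heaps in which the first fields of the cells $2,\dots,x-1$ form an initial part of the orbit that ends in $H$.
\end{proof}

In the next lemma, each occurrence of $\Seg(t,u,v,w)$ in the succedent may be either $\Dll(t,u,v,w)$ or $\Ls(t,u)$. In the antecedent it is $\Dll$ if the succedent contains a $\Dll$, and $\Ls$ otherwise.

\begin{lem}\label{lem:O2}
Let $\Bad$ be $a\ne x\land b\ne g(a)$. Each of the following entailments is invalid if and only if $O$ meets $H$:
\begin{align*}
&x\in H\land\Seg(1,x,z,0)*x\mapsto(0,z)\\
&\qquad\vdash\exists abc\,\bigl(\Bad\land\Seg(1,a,c,0)*a\mapsto(b,c)*\Seg(b,0,x,a)\bigr),\\
&x\in H\land\Seg(1,x,z,x)*x\mapsto(1,z)\\
&\qquad\vdash\exists abc\,\bigl(\Bad\land a\mapsto(b,c)*\Seg(b,a,c,a)\bigr).
\end{align*}
\end{lem}
\begin{proof}
A model of the antecedent is a chain from $1$ to $x$, closed into a cycle in the second entailment. The spatial part of the succedent matches for every cell $a$. So the counter-models are those in which $\nx(a)=g(a)$ for all cells $a\ne x$. One exists exactly when $O$ meets $H$.
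\end{proof}

\subsection{Obstructions (O3) and (O4)}

Here a list may be doubly linked, so its cells have no room for data, and an array forces its addresses to be almost consecutive. We encode the orbit in the order in which the list visits these addresses. Two choices cover all the symmetric variants.

The first choice is an \emph{orientation}. In the forward orientation, $a\To(b,c)$ means $a\mapsto(b,c)$, and $\Seg(t,u,v,w)$ is $\Dll(t,u,v,w)$ or $\Ls(t,u)$. In the backward orientation, $a\To(b,c)$ means $a\mapsto(c,b)$, and $\Seg(t,u,v,w)$ is $\Dll(v,w,t,u)$ or $\Ls(v,w)$. We call $b$ the \emph{onward link} and $c$ the \emph{return link} of $a$. Reversing the orientation exchanges the front and the rear of a $\Seg$ atom.

A \emph{track} is a sequence of distinct cells $c_i$ with $c_i\To(c_{i+1},c_{i-1})$. A track $c_1,\dots,c_k$ satisfies $\Seg(c_1,c_{k+1},c_k,c_0)$ under every reading, also for $k=0$. Conversely, the piece of $\Seg(t,u,v,w)$ is found by following onward links from $t$ to $u$ in the forward orientation, and return links from $v$ to $w$ in the backward one.

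The second choice is a \emph{sign}. For a free variable $x$, either $\ad i$ is $x+i$ and $\Arr\ad{i,j}$ is $\Arr(x+i,x+j)$, or $\ad i$ is $x-i$ and $\Arr\ad{i,j}$ is $\Arr(x-j,x-i)$. Changing the sign exchanges left and right ends. As an argument of a spatial atom, $x-i$ abbreviates a new variable $y$ with the constraint $y+i=x$. This variable is bound if $i$ is not fixed. Otherwise it is free and constrained in the antecedent. In pure parts, $x-i$ is read in the integers. Each symbol $\_$ stands for a new bound variable.

\begin{lem}\label{lem:O3a}
Let $f(k,p)$ be $p$ if $k+1=g(p)$, and $k+1$ otherwise. The following entailment is invalid if and only if $O$ meets $H$:
\begin{align*}
&4\le z\land\Arr\ad{1,1}*\ad2\To(\ad3,0)*\Arr\ad{3,z}\\
&\quad\vdash\exists kpabcde\,\bigl(\Bad\land\Seg(\ad2,a,c,0)*a\To(b,c)*b\To(d,e)*\ad p\To(\_,\_)*\Arr\ad{k+1,z}\bigr),
\end{align*}
where $\Bad$ is $p\notin H\land(d\ne\ad{f(k,p)}\lor e\ne a\lor k+1=z)$.
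\end{lem}
\begin{proof}
Let $p_k$ be the greatest element of $O$ that is at most $k$. Put $a_2=2$ and $a_{k+1}=f(k,p_k)$, so that $a_3=3$. By induction, $a_2,\dots,a_k$ enumerate $[1,k]\setminus\{p_k\}$ without repetition. Put $c_1=0$ and $c_j=\ad{a_j}$ for $j\ge2$. Call $c_j$ \emph{correct} if $c_j\To(c_{j+1},c_{j-1})$.

Suppose $O$ misses $H$ and there is a counter-model. The cell $c_2$ is correct. Let $3\le k\le z-1$, and suppose $c_2,\dots,c_{k-1}$ are correct. Then the spatial part of the succedent holds with $p=p_k$ and $(c,a,b)=(c_{k-2},c_{k-1},c_k)$. So $\Bad$ is false, which means that $c_k$ is correct and $k+1\ne z$. At $k=z-1$ this is a contradiction.

Suppose $O$ meets $H$. Choose $z$ with $z-1\in O\cap H$, and $x>z$. Make $c_2,\dots,c_{z-1}$ correct, and put $(0,0)$ in the two remaining cells. Consider any match of the spatial part of the succedent. The onward link of $a$ is a cell, so $(c,a,b)=(c_{j-2},c_{j-1},c_j)$ for some $3\le j\le z$. The piece of $\Seg$ is then $c_2,\dots,c_{j-2}$. Counting the cells outside the array gives $k=j$. The array is nonempty, so $k\le z-1$, and the one remaining cell gives $p=p_k$. Hence $d=\ad{f(k,p)}$ and $e=a$, and $k+1=z$ implies $p\in H$. So $\Bad$ is false, and we have a counter-model.
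\end{proof}

When the antecedent is a list, the exceptional cell runs ahead of the array instead of lagging behind. Let $f'(k,r)$ be $g(r)$ if $k+1=r$, and $k+1$ otherwise. Define
\begin{align*}
\theta&\equiv y\ne0\land v\ne\ad{g(1)}\land\ad1\To(\ad{g(1)},0)*\ad{g(1)}\To(y,\ad1)*\Seg(y,0,v,\ad{g(1)}),\\
\Theta&\equiv\ad r\To(\_,\_)*b\To(d,\_)*\Seg(d,0,v,b),\\
\Bad'&\equiv r\notin H\land(b\ne\ad{f'(k,r)}\lor d=0\lor b=v),
\end{align*}
where $\theta$ and $\Theta$ use the same predicate for $\Seg$.

\begin{lem}\label{lem:O3b}
The entailment $\theta\vdash\exists krbd\,(\Bad'\land\Arr\ad{1,k}*\Theta)$ is invalid if and only if $O$ meets $H$.
\end{lem}
\begin{proof}
For $k\ge1$ let $r_k$ be the least element of $O$ greater than $k$. Put $b_0=1$, $b_1=g(1)$ and $b_{k+1}=f'(k,r_k)$. By induction, $b_0,\dots,b_k$ enumerate $[1,k]\cup\{r_k\}$ without repetition. Put $c_j=\ad{b_j}$.

Suppose $O$ misses $H$ and there is a counter-model. List its cells as $c'_0,\dots,c'_m$. Here $c'_0=c_0$ and $c'_1=c_1$, and $c'_2,\dots,c'_m$ is the piece of $\Seg$, read as a chain in the forward orientation and in reverse in the backward one. The pure part of $\theta$ gives $m\ge2$.

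Let $1\le k<m$, and suppose $c'_j=c_j$ for all $j\le k$. Then the spatial part of the succedent holds with $r=r_k$ and $b=c'_{k+1}$. If $k+1=m$, then $d=0$ or $b=v$. Since $\Bad'$ is false, we get $c'_{k+1}=c_{k+1}$ and $k+1<m$. This induction never ends, which is a contradiction.

Suppose $m\in O\cap H$, so that $r_{m-1}=m$. Choose $x$ so that $c_0,\dots,c_m$ are positive. Take the track $c_0,\dots,c_m$ with both outer links $0$, and set $y=c_2$ and $v=c_m$. This is a model of $\theta$. In any match of the spatial part of the succedent, $b$ is some $c_j$, and the piece of $\Seg$ is $c_{j+1},\dots,c_m$. So the array and the cell $\ad r$ cover $c_0,\dots,c_{j-1}$. This gives $j=k+1$ and $r=r_k$, and hence $b=\ad{f'(k,r)}$. If $d=0$ or $b=v$, then $k=m-1$ and $r\in H$. So $\Bad'$ is false.
\end{proof}

For (O4), a sliding array takes over the role of the elastic one, and a second list covers the cells it leaves behind.

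\begin{lem}\label{lem:O4}
Take $\ad i=x+i$. The following entailment is invalid if and only if $O$ meets $H$:
\begin{align*}
\Arr(1,x)*\theta\vdash\exists ikrbdee'\,\bigl(&k=i+1\land k\le x\land\Bad''\\
&{}\land\Seg(i,0,1,k)*k\To(e,e')*\Arr(k+1,k+x)*\Theta\bigr),
\end{align*}
where $\Bad''$ is $\Bad'\lor e\ne i\lor e'\ne k+1\lor k=x$.
\end{lem}
\begin{proof}
For $1\le k\le x$, the sliding array covers $[k+1,x]$ and $\ad1,\dots,\ad k$.

Suppose $O$ misses $H$ and there is a counter-model. Run the induction of Lemma~\ref{lem:O3b} with two more hypotheses: $k\le x$, and $j\To(j-1,j+1)$ for all $1\le j<k$. They hold for $k=1$. Under them, $\Seg(k-1,0,1,k)$ holds on $[1,k-1]$, so the spatial part of the succedent matches. Since $\Bad''$ is false, all hypotheses hold for $k+1$. Again this is a contradiction.

Suppose $m\in O\cap H$. Take $x=m$ and the track of Lemma~\ref{lem:O3b}, and put $j\To(j-1,j+1)$ for $1\le j\le x$. Neither kind of link forms a cycle. So in any match with $k=i+1\le x$, the first $\Seg$ atom covers exactly $[1,k-1]$. Thus $\Theta$ covers the cells of the track other than $\ad1,\dots,\ad k$. As in Lemma~\ref{lem:O3b}, $\Bad'$ is false and $k\le m-1<x$. Also $(e,e')=(i,k+1)$. Hence $\Bad''$ is false.
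\end{proof}

\subsection{Undecidability Proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Whether a symbolic heap holds in a given finite heap is a Presburger question. So invalidity is recursively enumerable.

For hardness, choose the reduction according to the active obstruction. For (O1) use Lemma~\ref{lem:O1}, and for (O2) use Lemma~\ref{lem:O2}. For (O3) use Lemma~\ref{lem:O3a} if the antecedent may contain arrays, and Lemma~\ref{lem:O3b} otherwise. For (O4) we may assume that (O2) is absent, since it would be active. The two lists are then loose at the same end, and we use Lemma~\ref{lem:O4}.

Choose the orientation, the sign and the predicates for $\Seg$ to agree with the atoms of the obstruction. In the resulting succedent, the only arguments of arrays and lists that are not fixed are those at the required loose ends and those of the sliding array. If the pattern asks for another argument $t$ not to be fixed, replace it by a new bound variable $y$ and add the equation $y=t$.

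It remains to add the other atoms of the pattern. For a list, add $\Ls(0,0)$ or $\Dll(0,0,0,0)$ to the succedent. These hold only in the empty heap. For an array, take a new free variable $z'$, add $z'\mapsto(0,0)$ to the antecedent, and add $\Arr(z',z')$ to the succedent. Then replace arguments by bound variables as before, using a single variable for both arguments of a sliding array. None of these changes affects validity.

Finally, congruences and their negations can be expressed with extra variables that occur only in the pure parts. These are free in the antecedent and bound in the succedent. So the pure parts can be made quantifier-free. Each succedent has at most three points-to atoms, and the antecedent contains $\Dll$ only when the succedent does.
\end{proof}

\section{Conclusion}

We have classified entailments with arrays, lists and Presburger arithmetic by the pattern of existential variables in their array and list atoms. Without an active obstruction, an invalid entailment has a counter-model with exponentially many non-blank cells. Validity is then decidable, and $\coNEXP$-complete for quantifier-free pure parts. With an active obstruction, validity is $\Pi^0_1$-complete.

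The classification leaves points-to atoms and pure parts unrestricted. Restricting them can restore decidability in the presence of an obstruction, as blind disjuncts show. We have not classified such restrictions, for instance disjuncts with elastic lists and fewer than three points-to atoms.

\end{document}
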